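# Non-diagonal parabolic systems at and below the exponent d/2: Hölder continuity and blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulíček and Frehse proved Hölder continuity for gradient flows of convex potentials with $p$-growth and splitting structure when $p>\max\{2,d/2\}$. We prove it for all $p>1$ with
$$p>\frac d2\cdot\frac{(\sqrt{\mathsf K}-1)^2}{\mathsf K+1},$$
where $\mathsf K$ is the condition number of the Hessian of the potential. This threshold is strictly below $d/2$ for every potential, and on convex or $C^1$ domains the result holds up to the boundary. Conversely, in all large dimensions and for every $1<p<d/2$, we construct a smooth autonomous potential in the class whose flow becomes unbounded in finite time from smooth data. In these dimensions, Hölder continuity therefore holds for the whole class exactly when $p\ge d/2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded and open, $d\ge2$ and $1<p<\infty$. We study the unique weak solution $u\in L^p(0,T;W^{1,p}_0)\cap C([0,T];L^2)$, with values in $\mathbb R^N$, of
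$$\partial_tu-\operatorname{div}F_\eta(t,x,\nabla u)=f,\qquad u(0)=u_0.\tag{1.1}$$
Gradients are $N\times d$ matrices, and $\langle\eta\rangle=(\delta_0+|\eta|^2)^{1/2}$ for a fixed $\delta_0\ge0$. The Carathéodory function $F$ is $C^1$ in $\eta$, is $C^2$ for $\eta\ne0$, and is normalized by $F(t,x,0)=0$. We use the following hypotheses, required almost everywhere, with some $\vartheta\in[0,1)$ and a modulus of continuity $\varpi$.

* **(H1)** $F_\eta(t,x,0)=0$ and $\alpha_0\langle\eta\rangle^{p-2}I\le F_{\eta\eta}\le\alpha_1\langle\eta\rangle^{p-2}I$.
* **(H2)** $|F_\eta(t,x,\eta)-F_\eta(s,x,\eta)|\le C|t-s|\langle\eta\rangle^{p-1}$.
* **(H3)** $|F(t,x,\eta)-F(t,y,\eta)|\le\varpi(|x-y|)(1+|\eta|^p)$.
* **(H4)** $F_\eta\cdot\eta\le pF+C(1+|\eta|)^{\vartheta p}$.
* **(H5)** (Splitting.) $|F_\eta-A(t,x,\eta)\,\eta\,b(t,x)|\le C(1+|\eta|)^{\vartheta(p-1)}$. Here $A\in\mathbb R^{N\times N}$ and $b\in\mathbb R^{d\times d}$ are symmetric, and the eigenvalues of $\langle\eta\rangle^{2-p}A$ and $b$ lie in $[\alpha_0,\alpha_1]$.

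On Lipschitz domains these follow from the hypotheses under which [BF] obtains space-time Hölder continuity.

### Previous results

The best result known to me for this class is that of Bulíček and Frehse [BF, Theorem 1.1]. It gives interior Hölder continuity for $p>\max\{2,d/2\}$ and $f\in W^{1,1}(0,T;L^2)$. In the elliptic case no restriction on $p$ is needed [BF12, BFS].

Without splitting, Hölder continuity is classical for $p\ge2$, $p>d-2$ (see [BF]). Nečas and Šverák [NS] proved it for $p=2$, $d\le4$. Stronger regularity is known under radial structure [DF] and under Cordes-type conditions [K].

Blow-up from smooth data is known for linear and quasilinear systems [SJM, M1, M2]. Unbounded stationary solutions exist for general convex potentials [SY], but by the elliptic theory those potentials lie outside the present class.

### New results

Let $\mathsf K\le\alpha_1/\alpha_0$ be the essential supremum of the ratio of the largest to the smallest eigenvalue of $F_{\eta\eta}$. Put
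$$q_*=\frac{2(\mathsf K+1)}{(\sqrt{\mathsf K}-1)^2}\in(2,\infty].$$

**Theorem 1.** *Assume (H1)–(H5). Let $2\le q<q_*$, $f\in W^{1,1}(0,T;L^q)$ and $u_0\in L^2$. If $p\le 2d/(d+2)$, assume $u_0\in L^q$. Let $0<t_0<T$ and let $K\subset\Omega$ be compact.*

*(a) $\partial_tu\in L^\infty(t_0,T;L^q(\Omega))$. This part uses only (H1) and (H2).*

*(b) If $p>d/q$, then $u\in C^\beta([t_0,T]\times K)$ for some $\beta>0$.*

*(c) If $2d/(d+2)<p\le d/q$, then, uniformly in $x\in K$ and $t\in[t_0,T]$,*
$$\int_{B_\rho(x)\cap\Omega}|\nabla u(t)|^p\le C\rho^{\,d-p+p\frac{p-d/q}{p-1}}.$$

*If $\Omega$ is convex or $C^1$, one may take $K=\overline\Omega$. If $u_0\in W_0^{1,p}\cap L^q$ and $\operatorname{div}F_\eta(0,\cdot,\nabla u_0)\in L^q$, one may take $t_0=0$.*

The case $q=2$ contains the space-time Hölder theorem of [BF]. For sufficiently integrable data, the range becomes
$$p>\frac d2\cdot\frac{(\sqrt{\mathsf K}-1)^2}{\mathsf K+1}.\tag{1.2}$$
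For example, $\mathsf K=9$ gives $p>d/5$, and $\mathsf K=4$ gives $p>d/10$. Better integrability of $f$ is unavoidable below $d/2$, because $\Delta_p\log|x|\in L^q_{\rm loc}$ for $q<d/p$.

**Theorem 2.** *There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$, $1<p<d/2$ and $N=d(d+5)/2$. Then there are*

* *a potential $F\in C^\infty(\mathbb R^{N\times d})$ satisfying (H1)–(H5) with $\delta_0=1$ and the exact splitting $F_\eta=A(\eta)\eta$, and*
* *a solution $u$ of $\partial_tu=\operatorname{div}F_\eta(\nabla u)$ that is smooth on $([-1,0]\times\overline{B_2})\setminus\{(0,0)\}$,*

*such that $|\nabla u|\simeq(|x|+|t|^{1/p})^{-1}$ and one component of $u$ equals $c\log(|x|+|t|^{1/p})+O(1)$ with $c>0$.*

This potential satisfies all the hypotheses on $F$ in [BF]. Multiplying $u$ by a spatial cutoff equal to $1$ on $B_1$, and shifting time, gives an unbounded solution of (1.1) with $u_0\in C_c^\infty(\Omega)$ and $f\in C^\infty([0,T]\times\overline\Omega)$. Hence:

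**Corollary 3.** *Let $d\ge d_0$ and $p>1$. Solutions of (1.1) with smooth data are locally Hölder continuous in $(0,T]\times\Omega$, for all $N$ and all $F$ satisfying (H1)–(H5), if and only if $p\ge d/2$.*

I do not compute $d_0$, and I do not claim that (1.2) is optimal for each fixed $\mathsf K$. The time-integrated statement of [BF] for nonconvex $F$ is not addressed.

Throughout, $\chi$ is a smooth nonincreasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

## 2. The time derivative

We follow the strategy of [NS]: improve the integrability of $\partial_tu$, then work on time slices. The linearized coefficients may be degenerate and unbounded, so we use a pointwise inequality of $L^q$-dissipativity type (cf. [CM]).

For $M>0$ put $m_w=\min\{|w|,M\}^{q-2}$ and $\Psi(w)=\int_0^{|w|}\min\{s,M\}^{q-2}s\,ds$. Then $\Psi$ is convex, $D\Psi(w)=m_ww$ is Lipschitz, and
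$$\tfrac1q m_w|w|^2\le\Psi(w)\le m_w|w|^2,\qquad (m_w|w|)^{q'}\le m_w|w|^2.\tag{2.1}$$
Constants in this section do not depend on $M$ or on the time step $h$. By (H2) we may take $F_\eta$ continuous in $t\in[0,T]$.

**Lemma 4.** *If $w\in W^{1,p}$ and $\eta-\tilde\eta=h\nabla w$ with $h>0$, then for every $t$ and almost every $x$,*
$$\frac{F_\eta(t,x,\eta)-F_\eta(t,x,\tilde\eta)}h\cdot\nabla(m_ww)\ge c\,m_w(\langle\eta\rangle+\langle\tilde\eta\rangle)^{p-2}|\nabla w|^2 .$$

*Proof.* Write $\xi=\nabla w$. Then $\nabla(m_ww)=m_w(\xi+s\Pi\xi)$, where $s\in\{0,q-2\}$ and $\Pi$ is an orthogonal projection on $\mathbb R^{N\times d}$.

Let $\mathcal H=F_{\eta\eta}$ have extreme eigenvalues $\lambda_-\le\lambda_+$. From $(\mathcal H-\lambda_-)(\lambda_+-\mathcal H)\ge0$ we get
$$2\sqrt{\lambda_-\lambda_+}\,|\mathcal H\xi||\xi|\le(\lambda_-+\lambda_+)\,\mathcal H\xi\cdot\xi.$$
Now $I+s\Pi=(1+\frac s2)I+\frac s2(2\Pi-I)$, and $2\Pi-I$ is an isometry. Therefore
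$$\mathcal H\xi\cdot(\xi+s\Pi\xi)\ge\Big(1+\frac s2-\frac s2\,\frac{\mathsf K+1}{2\sqrt{\mathsf K}}\Big)\mathcal H\xi\cdot\xi .$$
The bracket is positive because $q<q_*$. Integrate along the segment from $\tilde\eta$ to $\eta$, on which the mean of $\langle\cdot\rangle^{p-2}$ is comparable to $(\langle\eta\rangle+\langle\tilde\eta\rangle)^{p-2}$. Exceptional times follow by continuity. ∎

### Proof of Theorem 1(a)

First let $u_0\in L^q$. We use the implicit Euler scheme with $T/h\in\mathbb N$, $t_k=kh$ and $f_k=f(t_k)$. Thus $u_k\in W^{1,p}_0\cap L^2$ is obtained by convex minimization and solves
$$v_k:=\frac{u_k-u_{k-1}}h=\operatorname{div}F_\eta(t_k,x,\nabla u_k)+f_k.\tag{2.2}$$
By the standard monotonicity argument [R, Ch. 8], the piecewise affine interpolants converge to $u$ weakly in $L^2((0,T)\times\Omega)$ as $h\to0$.

**Step 1: an estimate for $u$.** Test (2.2) with $m_{u_k}u_k$. Use the convexity of $\Psi$, Lemma 4 with $\tilde\eta=0$, and (2.1). Summing over $k$ and letting $M\to\infty$ gives
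$$\max_k\|u_k\|_q^q+h\sum_{k\ge1}Z_k\le C,\qquad Z_k:=\int|u_k|^{q-2}\langle\nabla u_k\rangle^p.\tag{2.3}$$
Here we also used $\langle\eta\rangle^p\le2\langle\eta\rangle^{p-2}|\eta|^2+C$.

**Step 2: a coercivity estimate.** Fix $k\ge2$, so that $v_k\in W^{1,p}_0\cap L^2$, and drop the index $k$. With $a=(\langle\nabla u_k\rangle+\langle\nabla u_{k-1}\rangle)^{p-2}$, define the finite quantities
$$D=\int m_va|\nabla v|^2,\quad I=\int m_v\langle\nabla u\rangle^{p-1}|\nabla v|,\quad X=\int m_v\langle\nabla u\rangle^p,\quad Y=\int m_v|v|^2 .$$
We claim that
$$I+Y\le C\Lambda^{-1}D+C\Lambda^{q-1}(1+Z)\qquad\text{for }1\le\Lambda\le1/h.\tag{2.4}$$

Testing (2.2) with $m_vv$ gives $Y\le C(I+1)$.

Where $h|\nabla v|\le\langle\nabla u\rangle$, we have $a\simeq\langle\nabla u\rangle^{p-2}$ and apply Young's inequality to the integrand of $I$. Elsewhere $a\simeq(h|\nabla v|)^{p-2}$, so $\langle\nabla u\rangle^{p-1}|\nabla v|\le Cha|\nabla v|^2$. Hence
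$$I+Y\le C(1+\Lambda^{-1}D+\Lambda X).\tag{2.5}$$

To bound $X$, let $L\ge1$ and test (2.2) with $\varphi=\chi(L|u|/|v|)\,m_vu$, where the cutoff is taken to be zero if $v=0$. This is a Lipschitz function of $(u,v)$, and
$$|\varphi|\le\frac2Lm_v|v|,\qquad |\nabla\varphi-\chi m_v\nabla u|\le Cm_v\Big(\frac{|\nabla v|}L+\mathbf 1_{\{|v|\le L|u|\}}|\nabla u|\Big).$$
On $\{|v|\le L|u|\}$ we have $m_v\le L^{q-2}|u|^{q-2}$, and off this set $\chi=1$. It follows that
$$X\le\frac CL(I+Y+1)+CL^{q-2}Z+C\int m_v.$$
Insert this in (2.5), with $L$ a large fixed multiple of $\Lambda$. Since $C\Lambda m_v\le\frac14m_v|v|^2+C'\Lambda^{q/2}$ and $q/2\le q-1$, absorption gives (2.4).

**Step 3: an estimate for $v$.** Let $P_k=\int\Psi(v_k)$. Subtract consecutive equations (2.2) and test with $m_{v_k}v_k$. Lemma 4, (H2) and (2.1) give
$$P_k-P_{k-1}+chD_k\le ChI_k+C\|f_k-f_{k-1}\|_qP_k^{1/q'}.\tag{2.6}$$
Thus $W_k=t_k^qP_k$ satisfies
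$$W_k-W_{k-1}\le-c\,ht_k^qD_k+Cht_k^{q-1}(I_k+Y_k)+C\|f_k-f_{k-1}\|_qW_k^{1/q'}.$$
For $k>k_0$ apply (2.4) with $\Lambda=k_0/t_k$. Here $k_0\ge\max\{2,T\}$ is a fixed integer, large enough to absorb $D_k$. We obtain
$$W_k-W_{k-1}\le Ch(1+Z_k)+C\|f_k-f_{k-1}\|_qW_k^{1/q'}.$$
For $k\le k_0$ we have $W_k\le k_0^q\|u_k-u_{k-1}\|_q^q\le C$. Summing and using (2.3) gives $\max W_k\le C+C(\max W_k)^{1/q'}$. Letting $M\to\infty$ and then $h\to0$ yields
$$\|\partial_tu(t)\|_q\le C/t.$$

For the regular initial data in the last sentence of Theorem 1, set $v_0=\operatorname{div}F_\eta(0,\cdot,\nabla u_0)+f(0)$. Then (2.4) and (2.6) hold for all $k\ge1$. A fixed large $\Lambda$ gives $\max P_k\le C$, so $\partial_tu\in L^\infty(0,T;L^q)$.

**Step 4: $u_0\in L^2$ and $p>2d/(d+2)$.** It suffices to find arbitrarily small $t$ with $u(t)\in L^q$ and restart the flow there. For $p\ge d$ this follows from Sobolev's embedding.

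Let $p<d$, and suppose $u(s)\in L^r$ with $2\le r\le q$. Use Step 1 with exponent $r$, and apply Sobolev's inequality to $|u_k|^{(r+p-2)/p}$. This shows that $u(t)\in L^{r^+}$ for almost every $t>s$, where $r^+=d(r+p-2)/(d-p)$. Since
$$r^+-r\ge\frac{(d+2)p-2d}{d-p}>0,$$
finitely many iterations suffice. ∎

## 3. Proof of Theorem 1(b) and (c)

For almost every $t\ge t_0$, the function $u=u(t)$ solves $-\operatorname{div}F_\eta(t,x,\nabla u)=g$ with $\|g\|_q\le C$. Testing with $u$ gives $\|\nabla u\|_p\le C$. For $p>d$ this already implies a uniform spatial Hölder bound.

Let $p\le d$. In both (b) and (c) we have $W^{1,p}_0\subset L^{q'}$. In place of the weighted identities and hole filling of [BF12, BF], we compare $u$ with a homogeneous extension, in the spirit of epiperimetric inequalities.

**Freezing the coefficients.** Fix a small $\varepsilon>0$. In a ball of radius at most $R_0(\varepsilon)$, freeze $F$ at a point $x_0$ where the hypotheses hold, and call the result $F_0$. By (H3), $|F-F_0|\le\varepsilon(1+|\eta|^p)$. After an affine change of variables with bounded distortion, $b(t,x_0)=I$ and the centre is $0$. Note that $F_0\ge0$ and $|\eta|^p\le C(F_0(\eta)+1)$.

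Let $\Phi(R)=\int_{B_R}F_0(\nabla u)$ and $\alpha_q=(p-d/q)/(p-1)$. Convexity and the Sobolev and Young inequalities give, for $w\in u+W^{1,p}_0(B_R)$,
$$\Phi(R)\le(1+C\varepsilon)\int_{B_R}F_0(\nabla w)+C_\varepsilon\big(R^d+R^{d-p+p\alpha_q}\big).\tag{3.1}$$

**Pointwise inequalities.** Integrating $\frac d{ds}(s^{-p}F_0(s\eta))$ and using (H4) gives
$$F_0(s\eta)\le s^p\big(F_0(\eta)+\varepsilon|\eta|^p+C_\varepsilon\big)\qquad(s\ge1).\tag{3.2}$$
Let $|\nu|=1$, $\xi\nu=0$ and $a\in\mathbb R^N$. By (H5), $\frac d{ds}F_0(\xi+sa\otimes\nu)$ equals $sAa\cdot a$ up to a lower-order term. So for $0<\alpha<1$,
$$\begin{aligned}F_0(\xi)&\le F_0(\xi+a\otimes\nu)+\varepsilon(|\xi|^p+|a|^p)+C_\varepsilon,\\ F_0(\xi+\alpha a\otimes\nu)&\le F_0(\xi)+\big(C\alpha^{\min\{2,p\}}+\varepsilon\big)(|\xi|^p+|a|^p)+C_\varepsilon.\end{aligned}\tag{3.3}$$

**The comparison.** For almost every $R$, let $\bar u$ be the mean of $u$ on $\partial B_R$ and take $w(r\nu)=\bar u+(r/R)^\alpha(u(R\nu)-\bar u)$. Then
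$$\nabla w(r\nu)=(R/r)^{1-\alpha}\Big(\nabla_{\rm tan}u+\alpha\frac{u-\bar u}R\otimes\nu\Big)(R\nu).$$
Apply (3.2), the second line of (3.3), Poincaré's inequality on $\partial B_R$, and the first line of (3.3). This gives
$$\int_{B_R}F_0(\nabla w)\le\frac{1+C\alpha^{\min\{2,p\}}+C\varepsilon}{d-p+p\alpha}\,R\,\Phi'(R)+C_{\varepsilon,\alpha}R^d.$$
Since $\min\{2,p\}>1$, we can fix first $\alpha$ and then $\varepsilon$ so small that (3.1) becomes
$$\Phi(R)\le\frac{R\,\Phi'(R)}{d-p+p\alpha/2}+CR^{\kappa},$$
where $\kappa=d-p+p\beta_0$ and $\beta_0=\min\{\alpha/4,\alpha_q\}$. Integrating and undoing the change of variables, we get
$$\rho^{-\kappa}\int_{B_\rho}|\nabla u|^p\le C\Big(1+R^{-\kappa}\int_{B_R}|\nabla u|^p\Big),\qquad\rho\le R\le R_0.\tag{3.4}$$

**The boundary.** Suppose $\Omega$ is convex and the centre lies on $\partial\Omega$. Extend $u$ by zero and use the same competitor with $\bar u=0$. It vanishes outside $\Omega$ by convexity, so it is admissible. Poincaré's inequality holds because $u$ vanishes on a hemisphere. Hence (3.4) holds again.

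If $\Omega$ is $C^1$, first flatten the boundary by a map whose differential is within $\varepsilon$ of $I$. This preserves the form of (3.1).

For a general centre $x$, use the interior estimate up to the radius $\operatorname{dist}(x,\partial\Omega)$. For larger radii use the estimate at a nearest boundary point.

**Conclusion.** Estimate (3.4) proves (c); exceptional times follow by lower semicontinuity. In case (b), $\beta_0>0$, and Morrey's lemma bounds $u(t)$ in $C^{\beta_0}$ uniformly in $t$. Averaging over balls of radius $\rho$ and using (a) gives
$$|u(t,x)-u(s,x)|\le C\rho^{\beta_0}+C\rho^{-d/q}|t-s|.$$
Optimizing in $\rho$ proves (b). ∎

## 4. Recovering a potential from a solution

To prove Theorem 2 we first construct $u$ and a flux $\sigma$ with $\partial_tu=\operatorname{div}\sigma$. We then find $F$ with $F_\eta(\nabla u)=\sigma$. This section gives a criterion for the second step.

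A *jet* on a manifold is a pair of $C^1$ maps $\mathsf G,\mathsf S$ into $\mathbb R^{N\times d}$ such that $e=\frac1p\mathsf S\cdot\mathsf G$ satisfies $de=\mathsf S\cdot d\mathsf G$. Its *gap* is
$$\begin{aligned}B(\mathsf a,\mathsf b)&=e(\mathsf b)-e(\mathsf a)-\mathsf S(\mathsf a)\cdot(\mathsf G(\mathsf b)-\mathsf G(\mathsf a))\\&=(p-1)e(\mathsf a)+e(\mathsf b)-\mathsf S(\mathsf a)\cdot\mathsf G(\mathsf b).\end{aligned}$$
Along any $C^1$ path $\mathsf a_s$ from $\mathsf a$ to $\mathsf b$,
$$B(\mathsf a,\mathsf b)=\iint_{0<s<\tilde s<1}\frac{d}{ds}\mathsf S(\mathsf a_s)\cdot\frac d{d\tilde s}\mathsf G(\mathsf a_{\tilde s})\,ds\,d\tilde s.\tag{4.1}$$
We call the jet *strictly convex* if $e>0$, if $B>0$ off the diagonal, and if the quadratic form $d\mathsf S\cdot d\mathsf G$ is positive definite everywhere.

Let $\mathcal D=\{(t,x):t\le0\}\setminus\{(0,0)\}$ and $\mathcal N=\mathcal D\times O(d)$. The next lemma is an invariant version of a convex extension theorem of Ghomi [G].

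**Lemma 5.** *Let $G,S$ be smooth on $\mathcal D$ and homogeneous of degrees $-1$ and $1-p$ under $(t,x)\mapsto(\lambda^pt,\lambda x)$. Suppose $(\mathsf G,\mathsf S)=(GR,SR)$, $R\in O(d)$, is a strictly convex jet on $\mathcal N$. Then $S=DF_0(G)$ for a $p$-homogeneous function $F_0$ with $F_0(\eta R)=F_0(\eta)$. Away from $0$, the function $F_0$ is positive and smooth, with positive definite Hessian.*

*Proof.* By homogeneity, $\{pe=1\}$ is a compact manifold with boundary. By strict convexity, $\mathsf G$ embeds it onto a submanifold $\Sigma$. The map $\mathsf S$ defines a normal field $\sigma$ on $\Sigma$ with $\sigma(a)\cdot a=1$, and the gap is $\sigma(a)\cdot(a-b)$.

Enlarge $\Sigma$ slightly across its boundary to a compact submanifold $\Sigma'$, and extend $\sigma$ as a smooth normal field. Positivity of the gap, and of its Hessian on the diagonal, persists. Thus $\sigma(a)\cdot(a-b)\ge c|a-b|^2$ on $\Sigma'\times\Sigma'$. Define
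$$g(\eta)=\max_{a\in\Sigma'}\Big[\sigma(a)\cdot(\eta-a)+\frac c2|\eta-a|^2\Big].$$
Then $g-\frac c2|\eta|^2$ is convex. For $\eta\in\Sigma$ the maximum is attained only at the interior point $a=\eta$, and it is nondegenerate. By the implicit function theorem $g$ is smooth near $\Sigma$, with $g=0$ and $Dg=\sigma$ on $\Sigma$.

Choose a cutoff equal to $1$ near $\Sigma$ and supported where $g$ is smooth. Use it to glue $g$ to a sufficiently fine mollification of $g$. The result $\tilde g$ is smooth and uniformly convex, and equals $g$ near $\Sigma$.

Since $\Sigma=-\Sigma$, we have $\tilde g(0)<0$. The Minkowski functional $\mathfrak n$ of $\{\tilde g\le0\}$ satisfies $\mathfrak n=1$ and $D\mathfrak n=\sigma$ on $\Sigma$. Moreover $\mathfrak n^p$ is smooth with positive definite Hessian away from $0$. Set
$$F_0(\eta)=\frac1p\int_{O(d)}\mathfrak n(\eta R)^p\,dR,$$
with normalized Haar measure. Since $\sigma(aR)=\sigma(a)R$, we have $DF_0=\sigma$ on $\Sigma$. Homogeneity gives $DF_0(G)=S$ on all of $\mathcal D$. ∎

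**Lemma 6.** *Let $F(\eta)$ be smooth, satisfy (H1) with $\delta_0=1$, and satisfy $F(\eta R)=F(\eta)$ for $R\in O(d)$. Then $F_\eta=A(\eta)\eta$ with $A$ as in (H5).*

*Proof.* Put $\sigma=F_\eta(\eta)$. Invariance implies that $\eta^T\sigma$ is symmetric and that $F_\eta(\eta R)=\sigma R$. Apply (H1) between $\eta$ and $\eta(I-2\nu\otimes\nu)$, where $|\nu|=1$. This gives
$$\sigma\nu\cdot\eta\nu\ge c\langle\eta\rangle^{p-2}|\eta\nu|^2,\qquad|\sigma\nu|\le C\langle\eta\rangle^{p-2}|\eta\nu|.$$
Let $\Pi$ be the orthogonal projection onto the range of $\eta$. Define $A_0(\eta\nu)=\sigma\nu$, and $A_0=0$ on $\ker\Pi$. Then $\Pi A_0$ is symmetric. For $C'$ large, the matrix
$$A=A_0+A_0^T-\Pi A_0+C'\langle\eta\rangle^{p-2}(I-\Pi)$$
has the required bounds and satisfies $A\eta=\sigma$. ∎

## 5. Proof of Theorem 2

We start from an explicit shrinking family of elliptic solutions (§5.2). As in [SY], it is built on the quadratic spherical harmonics. We add two small components to make its jet strictly convex (§5.3). We then modify it far from its core to obtain a parabolic solution that is smooth up to $t=0$ for $x\ne0$ (§§5.4–5.6).

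Set
$$n=d-p,\qquad\gamma=\min\Big\{\frac12,\frac{d-2p}3\Big\}.$$
Then $0<2\gamma<p$ and $n\ge p+3\gamma$.

### 5.1 The ansatz

Write $r=|x|$, $\theta=x/r$, $\lambda=(-pt)^{1/p}$ and $y=\log(r/\lambda)$. A prime on a profile denotes $d/dy$. Note that $\partial_ty=r^{-p}e^{py}$.

Let $H(z)=\sqrt{d/(d-1)}\,(z\otimes z-|z|^2I/d)$, regarded as a vector in the Euclidean space of traceless symmetric matrices. Then
$$H(z)\cdot H(\tilde z)=\frac{d(z\cdot\tilde z)^2-|z|^2|\tilde z|^2}{d-1}.$$
Put $\Phi_0=1$, $\Phi_1=\Phi_3=\theta$ and $\Phi_2=H(\theta)$. Together these have $N=d(d+5)/2$ components. For $j\ge1$ they satisfy $|\Phi_j|=1$, $-\Delta_\theta\Phi_j=\ell_j\Phi_j$ and $|\nabla_\theta\Phi_j|^2=\ell_j$, where $\ell_1=\ell_3=d-1$ and $\ell_2=2d$.

Given profiles $\phi_j,\psi_j,\tau_j$ depending on $y$, let $U_0=\phi_0+\log\lambda$ and $U_j=\phi_j\Phi_j$ for $j\ge1$. Define
$$G_j=r\nabla U_j=\phi_j'\,\Phi_j\otimes\theta+\phi_j\nabla_\theta\Phi_j,\qquad S_j=\psi_j\,\Phi_j\otimes\theta+\frac{\tau_j}{\ell_j}\nabla_\theta\Phi_j,$$
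with the tangential terms omitted for $j=0$. Setting $\tau_0=0$, we have
$$\operatorname{div}(r^{1-p}S_j)=r^{-p}(\psi_j'+n\psi_j-\tau_j)\Phi_j.$$

We fix the blocks $0$ and $3$ once and for all. Choose smooth $\psi_0$ and $\phi_3=\psi_3$ with
$$(\psi_0,\phi_3)=(-e^{py}/d,\,0)\ \text{ for }y\le0,\qquad(\psi_0,\phi_3)=(1,1)\ \text{ for }y\ge1.$$
Set $\phi_0'=1+e^{-py}(\psi_0'+n\psi_0)$ and $\tau_3=\psi_3'+n\psi_3-e^{py}\phi_3'$. Then $\phi_0'=0$ for $y\le0$, and $\phi_0'=1+ne^{-py}$ for $y\ge1$. For $j=0,3$, the functions $U_j$ and $r^{1-p}S_j$ are smooth on $\mathcal D$. Also $U_0=\log(r+\lambda)+O(1)$.

The unknowns are $\phi=(\phi_1,\phi_2)$ and $\psi=(\psi_1,\psi_2)$. For a parameter $\delta\ge0$ define $(\tau_1,\tau_2)=\psi'+n\psi-\delta e^{py}\phi'$. Then
$$\operatorname{div}(r^{1-p}S_j)=\begin{cases}\partial_tU_j,&j=0,3,\\ \delta\,\partial_tU_j,&j=1,2.\end{cases}\tag{5.1}$$

For a second parameter $\mu\ge0$, consider on $\mathcal N$ the maps
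$$\mathsf G=r^{-1}(\sqrt\mu\,G_0,G_1,G_2,\sqrt\mu\,G_3)R,\qquad\mathsf S=r^{1-p}(\sqrt\mu\,S_0,S_1,S_2,\sqrt\mu\,S_3)R.$$
The identity $de=\mathsf S\cdot d\mathsf G$ holds along dilations by homogeneity. It holds in the $R$ directions because each $S_j^TG_j$ is symmetric. It holds in the $\theta$ directions because an $O(d)$-invariant one-form on the sphere vanishes.

In the $y$ direction it reads $\mathsf S'\cdot\mathsf G=(p-1)\mathsf S\cdot\mathsf G'$. Substituting $\tau_1,\tau_2$, this becomes
$$\mathcal C'+n\mathcal C=\delta\mathcal P-\mu\mathcal A,\tag{5.2}$$
where
$$\begin{aligned}\mathcal C&=\psi'\cdot\phi-(p-1)\psi\cdot\phi',\\ \mathcal P&=(e^{py}\phi')'\cdot\phi-(p-1)e^{py}|\phi'|^2,\\ \mathcal A&=\textstyle\sum_{j=0,3}\big(S_j'\cdot G_j-(p-1)S_j\cdot G_j'\big).\end{aligned}$$
The fixed function $\mathcal A$ vanishes for $y\le0$ and equals $p(p-1)ne^{-py}$ for $y\ge1$.

### 5.2 The elliptic core: $\delta=\mu=0$

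Let $s(y)\in(0,1)$ solve
$$s'=s\xi^2\omega,\qquad\text{where }\xi=\sqrt{1-s^2},\quad\omega=\xi^2+\gamma s^2.$$
Then $\xi'=-s^2\xi\omega$. By separation of variables, $e^{-y}s$ is a smooth positive function of $e^{2y}\in[0,\infty)$. Likewise $e^{\gamma y}\xi$ is a smooth positive function of $e^{-2\gamma y}\in[0,\infty)$. Translate the solution so that $e^{\gamma y}\xi\to1$ as $y\to\infty$. Take
$$\phi^\circ=s(\xi,s),\qquad\psi^\circ=|\phi^\circ|^{p-2}\phi^\circ=s^{p-1}(\xi,s).$$
Then $\mathcal C=0$, so (5.2) holds. With $k=1-\gamma+\omega$ one computes
$$(\tau_1,\tau_2)=s^{p-1}\big(\xi(E-\omega),\,sE\big),\qquad E:=n+p\xi^2\omega=d-pks^2\in[d/2,d].$$

Put $z=s\theta$, $Z=(z,\xi)$ and $\rho=s/r$. The variables $(Z,\rho)$ identify $\mathcal D$ with $S^d_+\times(0,\infty)$, where $S^d_+$ is the closed hemisphere $\xi\ge0$. This identification is a homeomorphism, and a diffeomorphism on $\{t<0\}$. In §§5.2–5.3 we use the smooth structure given by $(Z,\rho)$.

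We have $\mathsf G=\rho\,\hat G(Z)R$ and $\mathsf S=\rho^{p-1}\hat S(Z)R$, with nonzero blocks
$$\begin{aligned}\hat G_1&=\xi\big(I-(k+\omega)z\otimes z\big),&\hat S_1&=\tfrac{\xi}{d-1}\big((E-\omega)I+((p-1)k+\omega)z\otimes z\big),\\ \hat G_2&=\nabla H(z)-2kH(z)\otimes z,&\hat S_2&=\tfrac E{2d}\nabla H(z)+\tfrac{pk}dH(z)\otimes z .\end{aligned}$$
These are odd polynomials in $Z$, which we consider on the whole sphere $S^d$. Since $p\le d/2$ and $0<\gamma\le1$, they and their first two derivatives are bounded in operator norm by absolute constants. The jet identities read $\hat S\cdot\hat G=E$ and $\hat S\cdot d\hat G=dE/p$.

Let $\mathcal K(Z,\tilde Z)=\hat S(Z)^T\hat G(\tilde Z)$. A tilde denotes evaluation at $\tilde Z$. We write $\|\mathcal K\|_*=\max_{R\in O(d)}\operatorname{tr}(\mathcal KR)$ for the sum of the singular values.

**Lemma 7.** *There is an absolute constant $d_0$ such that, for $d\ge d_0$ and $Z\cdot\tilde Z\ge0$,*
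$$\|\mathcal K(Z,\tilde Z)\|_*\le E^{1/p'}\tilde E^{1/p}-|Z-\tilde Z|^2.$$

*Proof.* All constants in this proof are absolute. Put $\Delta=|Z-\tilde Z|$. By equivariance we may assume $z,\tilde z\in\mathbb R^2\times\{0\}$. Then $\mathcal K$ commutes with $O(d-2)$, so $\mathcal K=M\oplus\varkappa I_{d-2}$ with $M$ a $2\times2$ matrix. The formulas above give
$$(d-1)\varkappa=E\,Z\cdot\tilde Z-\omega\xi\tilde\xi.\tag{5.3}$$
Both $M$ and $\varkappa$ are bounded in $C^2$. The matrix $\mathcal K(Z,Z)$ is symmetric. It has eigenvalue $\xi^2\omega$ in the direction $\theta$, and eigenvalue $\varkappa\ge n/(d-1)>1/2$ on $\theta^\perp$.

*The trace.* By (5.3),
$$\begin{aligned}J&:=\operatorname{tr}\mathcal K-E^{1/p'}\tilde E^{1/p}+E(1-Z\cdot\tilde Z)\\&=\operatorname{tr}M-\varkappa-\omega\xi\tilde\xi+E-E^{1/p'}\tilde E^{1/p}.\end{aligned}$$
The first two derivatives of $E$ are $O(p)$, and $E\simeq d$. So the second derivatives of $J$ in $\tilde Z$ are bounded. By the jet identities, $J$ and its $\tilde Z$-gradient vanish at $\tilde Z=Z$. Thus $|J|\le C\Delta^2$, and
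$$\operatorname{tr}\mathcal K\le E^{1/p'}\tilde E^{1/p}-(d/4-C)\Delta^2.\tag{5.4}$$

*The $2\times2$ block.* The radial column $\hat G(\tilde Z)\tilde\theta$ has length $|\tilde\xi|\tilde\omega$. In an orthonormal basis starting with $\tilde\theta$, the columns of $M$ are therefore
$$(\tilde\xi^2\tilde\omega,0)+O(|\tilde\xi|\tilde\omega\Delta)\qquad\text{and}\qquad(0,\varkappa(\tilde Z,\tilde Z))+O(\Delta).$$
Hence $\det M\ge\tilde\omega(\frac12\tilde\xi^2-C|\tilde\xi|\Delta)\ge-C\Delta^2$. Now use the identity
$$\|M\|_*^2=(\operatorname{tr}M)^2+(M_{12}-M_{21})^2+4\max\{-\det M,0\}.$$
For small $\Delta$ we have $\operatorname{tr}M\ge1/4$, so $\|M\|_*\le\operatorname{tr}M+C\Delta^2$. For the remaining $\Delta$ the same bound follows from boundedness of $M$.

*The other block.* By (5.3), $(d-2)(|\varkappa|-\varkappa)\le2$. This quantity vanishes unless $Z\cdot\tilde Z<1/E\le1/2$, in which case $\Delta>1$.

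Together these give $\|\mathcal K\|_*\le\operatorname{tr}\mathcal K+C\Delta^2$, and (5.4) finishes the proof. ∎

From now on $d\ge d_0$, and constants may depend on $d$ and $p$.

By homogeneity and invariance, it suffices to study a gap at $\mathsf a=(Z,1,I)$ and $\mathsf b=(\tilde Z,\rho,R)$. For the core it is
$$B_0=\frac E{p'}+\frac{\rho^p\tilde E}p-\rho\operatorname{tr}(\mathcal KR).$$
Young's inequality, Lemma 7 and oddness give $B_0\ge\rho\min_\pm|Z\mp\tilde Z|^2$. If $B_0=0$, then $\tilde Z=\pm Z$, $\rho=1$, and $\pm R$ is the identity on the range of $\mathcal K(Z,Z)$. So the only zeros off the diagonal have $\xi=0$ and
$$\mathsf b\in\{(Z,1,R_\theta),\ (-Z,1,-I),\ (-Z,1,-R_\theta)\},\qquad R_\theta=I-2\theta\otimes\theta.\tag{5.5}$$

The form $d\mathsf S\cdot d\mathsf G$ is the Hessian of $B_0(\mathsf a,\cdot)$ at $\mathsf a$, so it is at least $2|dZ|^2$. On vectors with $dZ=0$ it equals $(p-1)E\,d\rho^2+\operatorname{tr}(dR^T\mathcal K\,dR)$. This is positive, since $dR$ is skew and $\mathcal K(Z,Z)\ge0$ has rank at least $d-1$. Hence the form is positive definite.

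### 5.3 Removing the extra zeros

For any $\delta,\mu\ge0$, the profiles $\phi=\phi^\circ$ and $\psi=(1+\zeta)\psi^\circ$ give $\mathcal C=s^p\zeta'$. They therefore solve (5.2) if
$$\zeta'(y)=s(y)^{-p}\int_0^\infty e^{-nl}(\delta\mathcal P-\mu\mathcal A)(y-l)\,dl.\tag{5.6}$$

The resulting fields are smooth at $x=0$ for $t<0$. Indeed, $e^{-(p+2)y}\mathcal P$ is smooth in $e^{2y}$, so $e^{-2y}\zeta'$ and $\zeta$ are too. For $j=1,2$,
$$s^{1-p}S_j=(1+\zeta)\hat S_j+\ell_j^{-1}s^{1-p}(\zeta'\psi_j^\circ-\delta e^{py}\phi_j')\nabla_\theta\Phi_j .$$
The last coefficient is $e^{(j+1)y}$ times a smooth function of $e^{2y}$. Finally, $e^{(j+1)y}\nabla_\theta\Phi_j$ is a polynomial in $x/\lambda$.

Now take $\delta=0$ and $\zeta(\infty)=0$, and call the resulting jet $\mathcal J_\mu$. Since $n>p$, the function $\zeta$ and its derivatives are $O(e^{-py})=O(\xi^2)$ as $y\to\infty$. So $\mathcal J_\mu$ is $C^1$ up to $\xi=0$.

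**Lemma 8.** *For small $\mu>0$, the jet $\mathcal J_\mu$ is strictly convex.*

*Proof.* The quantities $e$, $B$ and $d\mathsf S\cdot d\mathsf G$ are affine in $\mu$. Write $B=B_0+\mu B_1$. For small $\mu$, the function $e$ and the quadratic form stay uniformly positive at $\rho=1$. Also $B>0$ when $\rho$ is outside a fixed compact subset of $(0,\infty)$. So we may work on a compact set of pairs.

Near the diagonal, (4.1) gives $B_0\ge c\operatorname{dist}^2$ and $|B_1|\le C\operatorname{dist}^2$.

At the three points (5.5), the value of $e$ and the blocks $1,2$ of $\mathsf G$ are the same as at $\mathsf a$. The sign changes in block $0$, in block $3$, and in both, respectively. At $\xi=0$ we have $S_0\cdot G_0=1$ and $S_3\cdot G_3=n$. So $B_1$ takes the values $2$, $2n$ and $2+2n$ there. Thus $B_1>0$ near these points, while $B_0\ge0$.

On the remaining compact set, $B_0\ge c>0$. ∎

Fix such a $\mu$.

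### 5.4 A model profile

The next lemma uses $d>2p$ in an essential way. Its function $v$ overshoots its limit, like the profiles in Mooney's linear examples [M1, M2].

**Lemma 9.** *There are $\kappa>0$ and smooth functions $P,Q$ on $\mathbb R$ such that:*

1. *$P=Q=e^{-\gamma w}$ for $w\le2$, and both are smooth functions of $e^{-pw}$ up to $w=\infty$.*
2. *$V:=-P'>0$ and $\lim_{w\to\infty}e^{pw}V>0$.*
3. *With $\Theta=Q'+nQ-\kappa e^{pw}P'$, there is $c>0$ such that for all $w,\tilde w$,*
$$Q'(w)P''(\tilde w)+\Theta'(w)P'(\tilde w)\ge c\,V(w)V(\tilde w).\tag{5.7}$$

*Proof.* Let $v_0$ be smooth and nondecreasing, equal to $\gamma e^{(p-\gamma)w}$ for $w\le2$ and constant for $w\ge3$. Fix $\kappa>0$ with $\kappa v_0'\le\frac12\gamma^2e^{-\gamma w}$ on $\mathbb R$.

Choose a smooth $h>0$ with $h=1$ on $(-\infty,0]$ and $-\gamma h\le h'<0$ on $(0,\infty)$. Require also $h=h_0+h_1e^{-pw}$ for large $w$, with $h_0,h_1>0$. For $L\ge3$ put
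$$v=v_0(w)h(w-L),\qquad V=e^{-pw}v,\qquad W=\gamma e^{-\gamma w}\chi(w-L).$$
Define $P,Q$ by $P'=-V$, $Q'=-W$ and $P(0)=Q(0)=1$. Properties 1 and 2 hold.

We have $V'/V\ge-p-\gamma$, $W\ge0$ and $n-p-\gamma\ge2\gamma$. Hence the left side of (5.7) equals
$$W(w)V'(\tilde w)+(W'+nW-\kappa v')(w)\,V(\tilde w)\ \ge\ \Gamma(w)V(\tilde w),$$
where $\Gamma=W'+2\gamma W-\kappa v'$. It remains to show $\Gamma\ge cV$.

* For $w\le L+1$, we have $\Gamma\ge\frac12\gamma^2e^{-\gamma w}\ge cV$.
* On $[L+1,L+2]$, the term $-\kappa v'$ has a positive lower bound independent of $L$, while $W$ and $W'$ are $O(e^{-\gamma L})$. Fix $L$ so large that $\Gamma>0$ there.
* For $w\ge L+2$, we have $\Gamma=-\kappa v'\ge ce^{-pw}\ge c'V$. ∎

### 5.5 The parabolic solution

Let $Y$ be large, and put
$$\delta=\kappa e^{-pY},\qquad\varepsilon=e^{-\gamma Y},\qquad w=y-Y,\qquad\varsigma=e^{-pw}=-p\,e^{pY}t/r^p.$$
All $O(\cdot)$ bounds below are uniform in $Y$.

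**Inner profiles.** For $y\le Y+2$ use the profiles of §5.3 with this $\delta$, normalized by $\zeta(Y)=0$. On this range $\delta\mathcal P-\mu\mathcal A=O(e^{-2\gamma y})$. By (5.6), on $[1,Y+2]$ we have $\zeta=O(e^{-2\gamma y})$ and
$$\phi_1,\psi_1=e^{-\gamma y}+O(e^{-3\gamma y}),\qquad\phi_2,\psi_2=1+O(e^{-2\gamma y}).\tag{5.8}$$
The same bounds hold for every derivative of the error terms. By dominated convergence in (5.6), the inner jet converges to $\mathcal J_\mu$ in $C^1$ on compact subsets of $\{t<0\}$ as $Y\to\infty$.

**Outer profiles.** For $y\ge Y$ redefine three of the four profiles by
$$(\phi_1,\psi_1,\psi_2)=\chi(w)\,(\phi_1,\psi_1,\psi_2)_{\rm inner}+(1-\chi(w))\,(\varepsilon P(w),\varepsilon Q(w),1).$$
As functions of $\varsigma\in[0,1]$, in every $C^k$ norm,
$$\phi_1=\varepsilon P+O(\varepsilon^3),\qquad\psi_1=\varepsilon Q+O(\varepsilon^3),\qquad\psi_2=1+O(\varepsilon^2).\tag{5.9}$$

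We determine $\phi_2$ from (5.2). Let a dot denote $d/d\varsigma$, and put $\mathcal C_1=\dot\psi\cdot\phi-(p-1)\psi\cdot\dot\phi$. After division by $p^2\varsigma$, equation (5.2) becomes
$$\varsigma\dot{\mathcal C}_1+\Big(1-\frac np\Big)\mathcal C_1=\kappa\big(\ddot\phi\cdot\phi-(p-1)|\dot\phi|^2\big)-\frac{\mu n}{p'}e^{-pY}.$$
Write $\phi_2=1+\varepsilon^2g$ and divide by $\varepsilon^2$. Using (5.9) and $e^{-pY}\le\varepsilon^2$, we get
$$\big(\kappa+(p-1)\varsigma\big)\ddot g+(p-1)\Big(1-\frac np\Big)\dot g=\mathcal R_0(\varsigma)+\varepsilon^2\mathcal R_1(\varsigma,g,\dot g,\ddot g).$$
Here $\mathcal R_1$ is a polynomial in $g,\dot g,\ddot g$ that is affine in $\ddot g$. Its coefficients, and $\mathcal R_0$, are bounded in every $C^k[0,1]$.

This is a small regular perturbation of a linear equation with no singular point on $[0,1]$. Prescribe at $\varsigma=1$ the Cauchy data of the inner profile, which are bounded by (5.8). For large $Y$ the solution exists on $[0,1]$, and
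$$\phi_2=1+O(\varepsilon^2)\quad\text{in every }C^k[0,1].\tag{5.10}$$
By uniqueness it agrees with the inner profile for $0\le w\le1$.

We have obtained a jet $\mathcal J_{\mu,Y}$ satisfying (5.1) with $\delta>0$. It is smooth on $\mathcal N$ in the original variables $(t,x,R)$, including at $t=0$, and so are the $U_j$.

### 5.6 Strict convexity

On $\{y>1\}$ use the coordinates $(\nu,x,R)$, where $\nu=\varepsilon(P(w)-P(\infty))$. By Lemma 9, these coordinates are smoothly compatible with $(t,x,R)$ up to $t=0$. We have $|d\nu/dy|=\gamma e^{-\gamma y}$ for $y\le Y$, and $d\nu/d\varsigma\simeq\varepsilon$ for $y\ge Y$.

Put $\varrho=\max\{e^{-\gamma y},\varepsilon\}$. Estimates (5.8)–(5.10), the explicit blocks $0$ and $3$, and the identity $\delta e^{py}\phi'=-p\kappa\dot\phi$ give two facts.

**(i)** For $j\ne1$, the scalar coefficients of $G_j$ and $S_j$ differ by $O(\varrho^2)$ from their values for $\mathcal J_\mu$ at $y=\infty$. Their $\nu$-derivatives are $O(\varrho)$.

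**(ii)** The coefficients $(\phi_1',\phi_1,\psi_1,\tau_1)$ of block $1$ are $O(\varrho)$, and
$$\partial_\nu(\phi_1',\phi_1,\psi_1,\tau_1)=-\frac{(P'',P',Q',\Theta')}{V}(w)+O(\varrho^2)=O(1).$$

By (ii) and (5.7), for all $y,\tilde y>1$,
$$\partial_\nu S_1(y,\theta)\cdot\partial_\nu G_1(\tilde y,\theta)\ge c-C(\varrho^2+\tilde\varrho^2).\tag{5.11}$$
Facts (i) and (ii), with the interior convergence, also show that $\mathcal J_{\mu,Y}\to\mathcal J_\mu$ uniformly on compact subsets of $\mathcal N$.

**Lemma 10.** *For large $Y$, the jet $\mathcal J_{\mu,Y}$ is strictly convex.*

*Proof.* Uniform convergence gives $e>0$. Suppose one of the other two conditions fails along a sequence $Y\to\infty$. Then either there are $\mathsf a_Y\ne\mathsf b_Y$ with nonpositive gap, or there are points $\mathsf a_Y=\mathsf b_Y$ where the quadratic form is nonpositive in some direction.

Normalize $\mathsf a_Y$ to have $\rho=1$ and $R=I$. As in Lemma 8, the points $\mathsf b_Y$ stay in a compact set. Pass to a convergent subsequence. By uniform convergence and Lemma 8, both sequences tend to the same point $\mathsf a$.

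If $\mathsf a$ lies in $\{t<0\}$, then $C^1$ convergence, (4.1) and Lemma 8 give a contradiction.

Suppose $\mathsf a$ lies in $\{t=0\}$. Join $\mathsf a_Y$ to $\mathsf b_Y$ by a straight segment in the coordinates $(\nu,x,R)$, using a fixed chart for $R$. On this segment $\varrho\to0$ uniformly. Let $X=(X_\nu,X_\parallel)$ be its unit direction; if $\mathsf a_Y=\mathsf b_Y$, take a unit direction where positivity fails.

Let $\mathcal Q$ be the quadratic form of $\mathcal J_\mu$ at $\mathsf a$, restricted to the $(x,R)$ directions. It is positive definite. Block $1$ does not contribute to it, because that block of $\mathcal J_\mu$ vanishes at $t=0$.

By (i) and (ii), the $(x,R)$-derivatives of block $1$ and the $\nu$-derivatives of the other blocks tend to zero on the segment. The $(x,R)$-derivatives of the other blocks tend to those of $\mathcal J_\mu$ at $\mathsf a$. Together with (5.11), this gives
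$$d\mathsf S(\mathsf c)X\cdot d\mathsf G(\tilde{\mathsf c})X\ge cX_\nu^2+\mathcal Q(X_\parallel)-o(1)\ge c'>0,$$
uniformly for all points $\mathsf c,\tilde{\mathsf c}$ of the segment. In view of (4.1), this excludes both alternatives. ∎

### 5.7 Conclusion

Fix a large $Y$ and set
$$\begin{aligned}u&=(\sqrt\mu\,U_0,\ \sqrt\delta\,U_1,\ \sqrt\delta\,U_2,\ \sqrt\mu\,U_3),\\ \sigma&=r^{1-p}\big(\sqrt\mu\,S_0,\ S_1/\sqrt\delta,\ S_2/\sqrt\delta,\ \sqrt\mu\,S_3\big).\end{aligned}$$
By (5.1), $\partial_tu=\operatorname{div}\sigma$. The factors $\sqrt\delta$ cancel in every pairing, so $(\nabla u\,R,\sigma R)$ is a strictly convex jet. Lemma 5 gives $F_0$ with $\sigma=DF_0(\nabla u)$.

By homogeneity and $e>0$, we have $|\nabla u|\simeq(|x|+|t|^{1/p})^{-1}$. In particular $|\nabla u|\ge r_0>0$ on $[-1,0]\times\overline{B_2}$.

It remains to smooth $F_0$ near the origin. Let $F_1=\epsilon(1+|\eta|^2)^{p/2}$. Let $\mathfrak m$ be smooth, even and convex, with $\mathfrak m(a)=|a|$ for $|a|\ge\epsilon/2$. Put
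$$F=\tfrac12\big(F_0+F_1+\mathfrak m(F_0-F_1)\big)-\epsilon.$$
For small $\epsilon>0$, this equals $F_1-\epsilon$ near $0$ and $F_0-\epsilon$ for $|\eta|\ge r_0$. Its Hessian dominates a convex combination of those of $F_0$ and $F_1$.

Thus $F$ is smooth, $O(d)$-invariant, and satisfies (H1)–(H4) with $\delta_0=1$. Lemma 6 gives the exact splitting. On $[-1,0]\times\overline{B_2}$ we still have $F_\eta(\nabla u)=\sigma$. Finally, the first component of $u$ is $\sqrt\mu\,\log(|x|+|t|^{1/p})+O(1)$. This proves Theorem 2. ∎
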